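\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lm}{Lemma}[section]
\newtheorem{Co}{Corollary}[section]
\def\theTh{\Roman{section}.\arabic{Th}}
\def\theProp{\Roman{section}.\arabic{Prop}}
\def\theLm{\Roman{section}.\arabic{Lm}}
\def\theCo{\Roman{section}.\arabic{Co}}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\def\la{\lambda}
\def\om{\omega}
\def\eps{\varepsilon}
\def\p{\partial}
\def\pro{\pi_{\vec n}}
\def\bp{\vec{\Phi}}
\def\bh{\vec h}
\def\bH{\vec H}
\def\bL{\vec L}
\def\bR{\vec R}
\def\bV{\vec V}
\def\bW{\vec{\mathcal W}}
\def\cH{\mathcal H}
\def\cA{\mathcal A}
\def\gp{\mathfrak p}
\def\Sym{\mathrm{Sym}_0}
\def\dv{\mathop{\mathrm{div}}}

\begin{document}

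\title{Structural Equations without Criticality for\\ Conformally Invariant Curvature Energies in 4d}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} {\it Bernard showed that critical points of conformally invariant curvature energies of 4-manifolds in $\R^m$ satisfy a chain of structural equations. The first of them, the $\bL$-system, implies the others. We remove the hypothesis of criticality for generic immersions, and we find the exact range of $m$ in which this can be done. A generic immersion of a closed 4-manifold satisfies the $\bL$-system globally if and only if $m\le8$, and near some point if and only if $m\le9$. Every smooth hypersurface of $\R^5$ satisfies it near each point where its Weyl tensor is non-zero. The global threshold is obtained in all dimensions.}

\section{Introduction and Main Results}

\subsection{Brief recap of the two-dimensional situation}

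Rivi\`ere \cite{Riv} wrote the Willmore equation for a surface $\bp:\Sigma\to\R^m$ as a conservation law $d^\star\bV=\vec0$. He introduced a potential $\bL$ for $\bV$, and observed that the scalar and wedge contractions of $d^\star\bL=\bV$ with $d\bp$ suffice to produce a system with Jacobian structure. These laws were later traced to Noether's theorem \cite{Ber1}.

Little is lost in the two contractions. By \cite{BR}, they are equivalent to the conformally constrained Willmore equation (see also \cite{BPP}), whose multiplier is a symmetric, trace-free and divergence-free 2-tensor, or {\it TT-tensor}. On a surface, such a tensor is the real part of a holomorphic quadratic differential. On a closed surface the multipliers therefore form a finite-dimensional space, and weak solutions of the contracted system are smooth \cite{BR}.

\subsection{The structural equations in dimension four}

Let $\Sigma$ be a closed, connected, oriented 4-manifold, and let $\bp:\Sigma\to\R^m$ be an immersion. We write $g$ for its metric, $\bh$ for its second fundamental form, $\bH$ for its mean curvature vector, $\bh_0=\bh-\bH g$, and $\pro$ for the normal projection. As in \cite{Ber2}, we consider the conformally invariant energies $\mathcal E=\mathcal E_A+\mathcal E_0$. Here
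$$
\mathcal E_A=\int_\Sigma\big(|\pro d\bH|^2-|\bH\cdot\bh|^2+7|\bH|^4\big)\,d\mathrm{vol}_g
$$
is the energy of \cite{Guv,GR,Zha}, and $\mathcal E_0$ is the integral of any linear combination of the four quartic contractions of $\bh_0$. The Euler--Lagrange operator $\bW=\frac12\Delta_\perp^2\bH+\ldots$ has order six, and $\bW=d^\star\bV$ for an explicit Noether field $\bV$.

Bernard \cite[Theorem I.2]{Ber2} shows that a critical point carries an $\R^m$-valued 2-form $\bL$ solving the {\it $\bL$-system}
\be\label{L}
(d^\star\bL)^j\cdot\p_j\bp=\bV^j\cdot\p_j\bp\:,\qquad(d^\star\bL)^j\wedge\p_j\bp=\bV^j\wedge\p_j\bp\:.
\ee
From (\ref{L}) alone he derives a system for two further potentials $S$ and $\bR$, and an equation recovering $\Delta_\perp\bH$ from them \cite[Theorems I.5, I.6]{Ber2}. These structures underlie the regularity theory of \cite{Ber3,BLMR}, which Lan \cite{Lan} has extended to all even dimensions. By \cite[Theorem I.3]{Ber2}, the system (\ref{L}) implies, and is locally equivalent to, the constrained equation
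\be\label{TT}
\bW=-\langle T,\bh\rangle\qquad\text{for some TT-tensor }T\:.
\ee
The same equation is obtained in \cite{Ber3} for limits of Palais--Smale sequences. Finding a single non-trivial solution of (\ref{TT}) is left open in \cite{Ber2}.

\subsection{The range of validity of the structural equations}

We give the space of smooth immersions its $C^\infty$ topology, and we call a property {\it generic} if it holds on a residual set.

\begin{Th}\label{global}
\begin{itemize}
\item[(i)] Let $5\le m\le8$. There is an open dense set $\mathcal G$ of immersions $\Sigma\to\R^m$, independent of $\mathcal E$, such that every $\bp\in\mathcal G$ carries a smooth closed 2-form $\bL$ and a smooth TT-tensor $T$ solving (\ref{L}) and (\ref{TT}) on all of $\Sigma$.
\item[(ii)] Let $m\ge9$. There is a non-empty open set of immersions $\Sigma\to\R^m$ in which those satisfying (\ref{TT}) with a smooth $T$ form a meagre subset.
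\end{itemize}
\end{Th}
$\hfill\square$

\noindent
The local threshold is different. We call a point {\it regular} if $\bh_0$ maps the trace-free symmetric tensors $\Sym$ onto the normal space, and we set
$$
\cH:=\{T\in\Sym\,:\,\langle T,\bh\rangle=\vec0\}\:.
$$
With $n=\dim\Sigma$, consider the following condition on the 2-jet of $\bp$ at a point.
\begin{itemize}
\item[(P)] The point is regular. Moreover, whenever non-zero covectors $\xi,y$ satisfy $T(\xi,y)=0$ for all $T\in\cH$, the space $\cH\xi$ has dimension $n-1$, and some $T\in\cH$ has $T\xi=0$ and $Ty\ne0$.
\end{itemize}

\begin{Th}\label{local}
\begin{itemize}
\item[(i)] Near a point where (P) holds, (\ref{L}) and (\ref{TT}) have smooth solutions. If $m=5$, then (P) holds exactly where the Weyl tensor is non-zero. If $5\le m\le9$, a generic immersion satisfies (P) on an open dense subset of $\Sigma$.
\item[(ii)] If $m\ge10$, then for a generic immersion neither (\ref{L}) nor (\ref{TT}) has a smooth solution on any non-empty open subset of $\Sigma$.
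\end{itemize}
\end{Th}
$\hfill\square$

\noindent
In part (i) of both theorems, the $(S,\bR)$-system and the return equation of \cite{Ber2} thus hold locally, although $\bp$ is not assumed to solve any equation. Unlike in dimension two, the $\bL$-system has no regularising effect.

\begin{Co}\label{rough}
Let $5\le m\le8$. There is $k_0$ such that, for each $k>k_0$, an open dense set of $C^k$ immersions satisfy (\ref{TT}) with $T\in C^{k-k_0}$.
\end{Co}
$\hfill\square$

\noindent
This is consistent with \cite{BLMR,Lan}, where the estimates on $\bL$ come from the full equation $d^\star\bL=\bV$.

Two examples are instructive. On $S^2(a)\times S^2(b)\subset\R^6$, with $g=g_1+g_2$, symmetry and scale invariance make $\bW$ a constant combination of the two unit normals which is orthogonal to $\bp$. Hence (\ref{TT}) holds with $T$ a constant multiple of $g_1-g_2$. As $\mathcal E_A=\pi^2(14-a^2/b^2-b^2/a^2)$, these explicit solutions are not critical for $\mathcal E_A$ when $a\ne b$.

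On the other hand, some immersions must be excluded from Theorem~\ref{global}(i). Take an $O(4)$-invariant sphere in $\R^5$, with $g=ds^2+\rho^2g_{S^3}$. After averaging, a solution of (\ref{TT}) has the form $T=t(s)(3ds^2-\rho^2g_{S^3})$. The condition $\dv T=0$ makes $t\rho^4$ constant, and this constant vanishes at the poles. For such spheres, (\ref{TT}) therefore forces $\bW=\vec0$.

We use only three properties of the energy.
\begin{itemize}
\item[(E1)] $\bW$ is normal and is a smooth function of the $q$-jet of $\bp$, where $q\ge3$.
\item[(E2)] $\int_\Sigma\bW\cdot\zeta(\bp)\,d\mathrm{vol}_g=0$ for every conformal Killing field $\zeta$ of $\R^m$.
\item[(E3)] The linearisation of $\bW$ has principal symbol $c|\xi|^q\pro$, with $c\ne0$.
\end{itemize}
They hold for $\mathcal E$ with $q=6$, and for the Graham--Reichert energies \cite{GR} in even dimension $n\ge4$ with $q=n+2$.

\begin{Th}\label{alln}
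Let $\dim\Sigma=n\ge3$ and $N:=\frac{n(n+1)}2-1$. Assume (E1)--(E3), and let $\bV$ be any smooth field with $d^\star\bV=\bW$. Then Theorem~\ref{global}(i) holds for $n<m<N$, Theorem~\ref{global}(ii) holds for $m\ge N$, and Theorem~\ref{local}(ii) holds for $m>N$.
\end{Th}
$\hfill\square$

\noindent
For $m=N$, we do not know whether the solutions are meagre in the whole space of immersions.

Equation (\ref{TT}) is adjoint to the equation of infinitesimal conformal bendings. Rigidity for these in low codimension is proved in \cite{DJ}; see \cite{BBG} for the isometric problem. We need an operator identity valid at every point, and we prove it from scratch. The idea of differentiating a stress at a generic configuration is borrowed from the theory of frameworks \cite{Con}. Solving underdetermined systems by differential operators, and removing poles by a non-characteristic argument, are ideas of Gromov \cite[\S2.3.8]{Gro}. The reduction to an $n\times n$ system follows \cite{BGY}, and the local parametrix follows \cite{DH}. The obstruction for $m=N$ is modelled on radial sources and sinks \cite{Mel}, with Egorov's theorem used as in \cite{FRS}.

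\section{Proofs of the Theorems}

Unless stated otherwise, we work in dimension $n\ge3$, so that Theorem~\ref{alln} is proved along the way. Conventions and auxiliary lemmata are in the Appendix.

\subsection{Conformal bendings and an operator identity}

The second equation in (\ref{L}) says that $d^\star\bL-\bV$ is tangential and symmetric, and the first says that it is trace-free. Thus (\ref{L}) is equivalent to
\be\label{LT}
(d^\star\bL)^j=\bV^j+T^{ij}\p_i\bp\qquad\text{for some }T\in\Sym\:.
\ee
Taking the divergence gives $\nabla_j(T^{ij}\p_i\bp)=-\bW$, whose tangential and normal parts form (\ref{TT}). Conversely, (\ref{TT}) gives (\ref{LT}) on balls, by the Poincar\'e lemma. The weak form of (\ref{TT}) is
\be\label{weak}
\int\langle T,Du\rangle=\int\bW\cdot u\quad\text{for all }u\:,\qquad\text{where}\quad Du:=(d\bp\odot du)_0\:.
\ee
If $u=X^k\p_k\bp+\nu$ with $\nu$ normal, then
\be\label{split}
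Du=\big(\tfrac12(\nabla_iX_j+\nabla_jX_i)\big)_0-\nu\cdot\bh_0\:.
\ee
At regular points $\cH$ has rank $r=N-m+n$. A covector $\xi$ is {\it characteristic} if $\dim\cH\xi<n$.

Let $\mathfrak g$ be the space of conformal Killing fields of $\R^m$. Given $u$, set $\la:=\frac1ng^{ij}\p_i\bp\cdot\p_ju$ and $\la_i:=\p_i\la$. At a regular point, $g$ and the normal components of $\bh$ are independent, and their orthogonal complement is $\cH$. Hence there are a unique $m\times m$ matrix $Z$, vector $z\in\R^m$ and tensor $K\in\cH\otimes\R^m$ with
\be\label{Zz}
\p_iu=Z\p_i\bp\:,\qquad\p_{ij}u=Z\p_{ij}\bp+\la_i\p_j\bp+\la_j\p_i\bp+g_{ij}z+K_{ij}\:.
\ee
By the first equation, one may replace $\p_{ij}$ by $\nabla_{ij}$ in the second. We define $\Pi u(x)\in\mathfrak g$ to be the field
$$
y\longmapsto u+\big(\la+\tfrac12(Z-Z^t)\big)(y-\bp)+\tfrac12|y-\bp|^2z-\big(z\cdot(y-\bp)\big)(y-\bp)\:,
$$
with all coefficients evaluated at $x$. Then $\Pi$ is a linear differential operator. If $u=\zeta(\bp)$ with $\zeta\in\mathfrak g$, the chain rule gives (\ref{Zz}) with $Z=d\zeta(\bp)$ and $K=0$, and $\Pi u$ is the Taylor expansion of $\zeta$ at $\bp$. Thus
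\be\label{Pi}
(\Pi u)(\bp)=u\quad\text{for all }u\:,\qquad\Pi(\zeta(\bp))=\zeta\quad\text{for all }\zeta\in\mathfrak g\:.
\ee

Let $\F$ be the field of rational functions over $\mathbb Q$ in the jet variables $\p^\alpha\Phi^a$, equipped with the total derivatives $\p_i$. The operators $D$, $K$ and $\Pi$ have coefficients in $\F$.

\begin{Lm}\label{rational}
If $n<m<N$, then $d\Pi=PD$ for some differential operator $P$ with coefficients in $\F$.
\end{Lm}
{\bf Proof.} Let $\bp\in\R[[x]]^m$ be a formal series whose coefficients are algebraically independent over $\mathbb Q$. Every non-zero element of $\F$ evaluates on $\bp$ to a unit of $\R[[x]]$. Call $u\in\R[[x]]^m$ a {\it bending} if $Du=0$, that is $d\bp\odot du=\la g$.

A scalar operator $w$ over $\F$ which annihilates all bendings factors through $D$. Indeed, $\R[[x]]^m$ is the dual of the space of functionals depending on finitely many Taylor coefficients. So $u\mapsto(wu)(0)$ is a finite real combination of the functionals $u\mapsto\p^\alpha(Du)_{ij}(0)$. Evaluation at $0$ embeds $\F$ in $\R$, so the linear system expressing $w$ through the $\p^\alpha D_{ij}$ is also solvable over $\F$. By (\ref{Pi}), it remains to show that each bending $u$ equals $\zeta(\bp)$ for some $\zeta\in\mathfrak g$.

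\medskip\noindent{\it Step 1: $K=0$.} Regard $\cH$ as an $\F$-vector space of contravariant tensors. Call $(T_0,\ldots,T_n)$ {\it good} if the $n+1$ maximal minors of $(T_0\xi,\ldots,T_n\xi)$ are linearly independent polynomials in $\xi$. Lemma~\ref{good} gives a good tuple of constant trace-free matrices. Since $r\ge n+1$, they lie in $\cH$ at some regular 2-jet with $g_{ij}=\delta_{ij}$. Their orthogonal projections to $\cH$ are therefore good over $\F$. Goodness is Zariski-open, so the members of good tuples span $\cH$.

Fix a good tuple in $\cH$. For $T=\sum t_aT_a$, the condition $\p_i(T^{ij}\p_j\bp)=0$ amounts to the $n$ equations
\be\label{dens}
\p_iT^{ik}+\Gamma^k_{ij}T^{ij}=0\:.
\ee
By Lemma~\ref{count}, there are scalar operators $E_a$ over $\F$, not all zero, such that $t_a=E_a\psi$ solves (\ref{dens}) for every $\psi$. Let $e_a(\xi)$ be their symbols in the highest order present. Then $\sum e_aT_a\xi=0$. So the $e_a$ are proportional to the signed minors, and they are linearly independent over $\F$.

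Let $Q$ be the formal transpose of $\psi\mapsto T=\sum(E_a\psi)T_a$. Then $Q(d\bp\odot du-\la g)=0$ identically in $(\bp,u,\la)$. Replace $\bp$ by $\bp+\eps\varphi$, where $\eps^2=0$, and keep the bending $u$ and its factor $\la$. The coefficient of $\eps$ gives
$$
Q\big(d\varphi\odot du-2\la\,d\bp\odot d\varphi\big)=0\qquad\text{for all }\varphi\:.
$$
Transposing in $\varphi$, and using (\ref{dens}) and (\ref{Zz}), we find for all $\psi$
$$
0=\p_i\big(T^{ij}(\p_ju-2\la\p_j\bp)\big)=T^{ij}\big(\nabla_{ij}u-2\la_i\p_j\bp\big)=\sum_a(E_a\psi)\langle T_a,K\rangle\:.
$$
Hence $\sum e_a\langle T_a,K\rangle=0$. A maximal minor of the coefficient matrix of the $e_a$ is a unit, so each $\langle T_a,K\rangle$ vanishes. As members of good tuples span $\cH$, we get $K=0$. Consequently the operator $K$ factors through $D$.

\medskip\noindent{\it Step 2: a second variation.} With $K=0$, equation (\ref{Zz}) gives
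\be\label{dZ}
(\p_jZ)\p_i\bp=\la_i\p_j\bp+\la_j\p_i\bp+g_{ij}z\:.
\ee
For arbitrary $\varphi$, set $u':=(2\la-Z^t)\varphi$ and $\la':=-z\cdot\varphi$. From (\ref{dZ}),
$$
d\bp\odot du'+d\varphi\odot du=\la'g+2\la\,d\bp\odot d\varphi\:.
$$
So $u+\eps u'$ is a bending of $\bp+\eps\varphi$, with factor $\la+\eps\la'$. Since $K$ factors through $D$, this pair also satisfies (\ref{Zz}) with $K=0$.

Let $T\in\cH$ and $\mathcal L:=T^{ij}\nabla_{ij}$, both taken at $\bp$. Take the coefficient of $\eps$ in (\ref{Zz}) and form $\mathcal Lu'$. The variations of $Z$ and $z$ drop out, because $\mathcal L\bp=0$ and $T^{ij}g_{ij}=0$. What remains is
$$
\mathcal Lu'=Z\mathcal L\varphi+2T^{ij}\big(\la'_i\p_j\bp+\la_i\p_j\varphi+(\p_i\bp\cdot\p_j\varphi)z\big)\:.
$$
This is an identity in $\varphi$. Its second-order terms give $Z+Z^t=2\la$, so that $u'=Z\varphi$. The members of a good tuple have no common kernel, so its first-order terms give
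\be\label{dZ2}
\p_iZ=\la_i\,\mathrm{Id}+z\,\p_i\bp^{\,t}-\p_i\bp\,z^t\:.
\ee
Cross-differentiating, $\p_jz\wedge\p_i\bp=\p_iz\wedge\p_j\bp$. Thus $\p_jz$ lies in the span of $\p_i\bp$ and $\p_j\bp$ for every $i\ne j$. As $n\ge3$, we obtain $\p_jz=c_j\p_j\bp$ with $c_i=-c_j$ for $i\ne j$. Hence $z$ is constant.

Comparing (\ref{dZ}) with (\ref{dZ2}) gives $\la_i=-z\cdot\p_i\bp$. Put $\zeta_1(y):=\frac12|y|^2z-(z\cdot y)y$. By (\ref{dZ2}), the matrix $Z-d\zeta_1(\bp)$ is constant, and it is the sum of a scalar and a skew matrix. Integrating $du=Z\,d\bp$ gives $u=\zeta(\bp)$ with $\zeta\in\mathfrak g$.
$\hfill\blacksquare$

\medskip
The coefficients of $P$ have poles, which an immersion of a closed manifold need not avoid. We now remove them.

\begin{Prop}\label{poles}
Let $n<m<N$. There are an integer $\ell$ and a closed semialgebraic set $\mathcal B$ of $\ell$-jets of immersions, of codimension greater than $n$, with the following property. Near any jet outside $\mathcal B$, all jets are regular and $d\Pi=PD$, where $P$ has order at most $\ell$ and its coefficients are smooth functions of the $\ell$-jet.
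\end{Prop}
{\bf Proof.} Let $\cA$ be the ring of complex polynomials in the jet variables, with $\det g$ and $\det(\pi_T+\bh_0\bh_0^t)$ inverted. On real jets of immersions, the second determinant is non-zero exactly at the regular ones. The operators $D$ and $\Pi$, the projection to $\cH$ and a right inverse of $\bh_0$ all have coefficients in $\cA$. By Lemma~\ref{rational}, the ideal
$$
I:=\{a\in\cA\,:\,a\,d\Pi=PD\text{ for some operator $P$ over }\cA\}
$$
is non-zero. Let $\mathcal Z_\ell$ be the zero set of its elements of order at most $\ell$, among the complex $\ell$-jets where both determinants are non-zero. Let $\mathcal C$ be the algebraic set of 2-jets at which all covectors are characteristic.

\medskip\noindent{\it Claim. For large $\ell$, every irreducible component of $\mathcal Z_\ell$ not lying over $\mathcal C$ has codimension greater than $n$.}

\medskip
Granting this, let $\mathcal B$ consist of the real points of $\mathcal Z_\ell$ and the non-regular jets. The latter have codimension $r+1>n$. The real points of $\mathcal C$ have codimension greater than $n$ by Lemma~\ref{codim}, since $\bh_0\mapsto\cH$ is a submersion to a Grassmannian. At a jet outside $\mathcal B$, one of finitely many elements $a\in I$ is non-zero. We divide by it, take real parts, and enlarge $\ell$ if necessary. It remains to prove the Claim.

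\medskip\noindent{\it Step 1: a non-characteristic function.} Suppose the Claim is false. Since $\mathcal Z_{\ell+1}$ lies over $\mathcal Z_\ell$, the least codimension of the components in question is non-decreasing, hence eventually constant. From then on, each component of that codimension is the full preimage of one at the previous level. There are finitely many, so one of them, $\mathcal Y$, persists at all levels. Let $\gp\supset I$ be its prime ideal in $\cA$. By the Nullstellensatz, each $a\in\gp$ has a power in $I\cA_\gp$.

Consider the connected complex group generated by the proper rigid motions of $\C^m$ and the linear changes of coordinates. It preserves $I$, and hence $\mathcal Y$. By Witt's theorem it is transitive on 1-jets with $\det g\ne0$. So $\gp$ contains no non-zero function of the 1-jet.

Let $\ell_0\ge2$ be the least integer such that the ideal of polynomials in $\gp$ is generated in order at most $\ell_0$. Some polynomial $a\in\gp$ of order $\ell_0$ has a partial derivative, in a variable of order $\ell_0$, which is not in $\gp$. Otherwise Taylor's formula would put all coefficients with respect to these variables in $\gp$, contradicting minimality.

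Choose an $\ell_0$-jet in $\mathcal Y$, not over $\mathcal C$, at which this derivative is non-zero. There,
$$
\p_ia=\sum_{|\alpha|=\ell_0}a_\alpha\cdot\p^\alpha\p_i\bp+(\text{terms of order}\le\ell_0)\:,
$$
and the variables of order $\ell_0+1$ are unconstrained on $\mathcal Y$. The $n$ polynomials $\xi_i\sum a_\alpha\xi^\alpha$ are independent, so $da$ takes every value in $\C^n$, including a non-characteristic one. Thus there are $T_1,\ldots,T_n\in\cH$, with entries in $\cA$, such that $\det(T_1da,\ldots,T_nda)\notin\gp$. We may assume that $\p_1a\notin\gp$.

\medskip\noindent{\it Step 2: the contradiction.} Let $\mathcal D$ be the ring of scalar differential operators over $\cA_\gp$. Let $M$ be the left $\mathcal D$-module of scalar-valued operators acting on $u$, modulo those which factor through $D$. Let $M_0$ be the submodule of those which annihilate all $\zeta(\bp)$, $\zeta\in\mathfrak g$. The derivations
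$$
\delta_1:=(\p_1a)^{-1}\p_1\:,\qquad\delta_j:=\p_j-(\p_ja)\delta_1\quad(j\ge2)
$$
commute, and $\delta_1a=1$, $\delta_ja=0$. So the ring $\mathcal D'$ generated by $\cA_\gp$ and $\delta_2,\ldots,\delta_n$ commutes with $a$.

Put $X_k:=u\cdot\p_k\bp$ and $M':=\sum_k\mathcal D'X_k$. By (\ref{split}), we have $T_b^{ij}\nabla_iX_j=0$ in $M$ for $b=1,\ldots,n$. By Step 1, these equations can be solved for the $\delta_1X_k$, which therefore lie in $M'$. So $M'$ is a $\mathcal D$-submodule. By (\ref{split}) and regularity, it also contains the normal part of $u$. Hence $M'=M$.

Let $\pi_A$ be the components of $\Pi u$ in a basis of $\mathfrak g$. By (\ref{Pi}), each $X_k$ is an $\cA$-linear combination of the $\pi_A$. Every $w\in M$ is therefore of the form
$$
w=\sum_Ac_A\pi_A+\sum_{A,\,j\ge2}P_{Aj}\,\delta_j\pi_A\:,\qquad c_A\in\cA_\gp\:,\quad P_{Aj}\in\mathcal D'\:.
$$
If $w\in M_0$, then (\ref{Pi}) forces $c_A=0$. Some power $a^k$ lies in $I\cA_\gp$, so it annihilates every $\delta_j\pi_A$ in $M$. As $a$ commutes with $\mathcal D'$, we get $a^kM_0=0$. For $w\in M_0$, it follows that
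$$
0=\delta_1(a^kw)=ka^{k-1}w+a^k\delta_1w=ka^{k-1}w\:.
$$
By descent on $k$, we obtain $M_0=0$. In particular $d\Pi$ factors through $D$ over $\cA_\gp$. Clearing denominators gives an element of $I$ outside $\gp$, which is absurd.
$\hfill\blacksquare$

\subsection{Global solutions: proofs of Theorem~\ref{global}(i) and Corollary~\ref{rough}}

Cover $\Sigma$ by the interiors of finitely many compact subsets of charts. Let $\mathcal G$ consist of the immersions whose $\ell$-jets avoid $\mathcal B$ on these sets. It is open, and it is dense by Thom's transversality theorem. For $\bp\in\mathcal G$, multiply the local identities of Proposition~\ref{poles} on the left by a partition of unity and add them. This gives $d\Pi=PD$ on $\Sigma$.

By (E2), there is a $\mathfrak g^*$-valued vector field $J$ with $\dv J(\zeta)=\bW\cdot\zeta(\bp)$ for all $\zeta\in\mathfrak g$. On constant fields $a\in\R^m$, we choose $J(a)=\bV\cdot a$. Define
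$$
T:=-P^*J\in\Sym\:.
$$
By (\ref{Pi}), we have $\int\langle T,Du\rangle=-\int\langle J,d\Pi u\rangle=\int\bW\cdot u$, which is (\ref{weak}).

It remains to see that no cohomology obstructs $\bL$. Let $a\in\R^m$, and let $\alpha$ be a closed 1-form with local primitive $\theta$. The tensor $\beta:=(\alpha\odot d(a\cdot\bp))_0$ is locally $D(\theta a)$. Hence
$$
P\beta=\alpha\otimes a+d\kappa\:,\qquad\kappa:=\Pi(\theta a)-\theta a\:.
$$
By (\ref{Pi}), $\kappa$ does not depend on the choice of $\theta$, so it is globally defined, and $\kappa(\bp)=0$. Therefore
$$
\int\langle T,\beta\rangle=-\int\langle\bV\cdot a,\alpha\rangle+\int\bW\cdot\kappa(\bp)=-\int\langle\bV\cdot a,\alpha\rangle\:.
$$
The right-hand side of (\ref{LT}) is thus orthogonal to all closed 1-forms. By Hodge theory, it equals $d^\star\bL$ for a smooth closed 2-form $\bL$.

For the corollary, the $C^k$ immersions avoiding $\mathcal B$ again form an open dense set, and they satisfy (E2) by approximation. Take $J(\zeta)=\nabla\Delta^{-1}(\bW\cdot\zeta(\bp))$, which is of class $C^{k-6}$. The coefficients of $P$ are of class $C^{k-\ell}$. So $T=-P^*J$ solves (\ref{weak}) and is of class $C^{k-2\ell-6}$.
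$\hfill\blacksquare$

\subsection{Local solutions: proof of Theorem~\ref{local}(i)}

Assume (P) at $x_0$. By regularity, the algebraic equation $\langle T,\bh\rangle=-\bW$ has a smooth solution in $\Sym$ near $x_0$. It thus suffices to solve $\dv T=f$ near $x_0$ with $T\in\cH$, for an arbitrary smooth $f$.

Fix a non-zero covector $\xi_0$ at $x_0$. There are local sections $T_1,\ldots,T_n$ of $\cH$ such that
\be\label{p}
p(x,\xi):=\det(T_1\xi,\ldots,T_n\xi)
\ee
satisfies $p\ne0$ or $\p_\xi p\ne0$ at $(x_0,\xi_0)$. This is clear if $\xi_0$ is non-characteristic. Otherwise, let $T_1\xi_0,\ldots,T_{n-1}\xi_0$ span $\cH\xi_0=y^\perp$, and let $T_n$ be the tensor given by (P). Then $\p_\xi p$ is a non-zero multiple of $T_ny$.

Using the adjugate of the matrix in (\ref{p}) and a cut-off, we obtain a pseudodifferential operator $C$ of order zero with values in $\cH$, such that $A:=\dv\circ\,C$ has a real scalar principal symbol equal to $|\xi|^{1-n}p$ near $x_0$.

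Let $Y$ be a scalar operator of order zero microsupported close to $(x_0,\xi_0)$. There is an operator $G$, preserving smoothness, such that $AG-Y$ is smoothing near $x_0$. If $p\ne0$, this is the elliptic parametrix. Otherwise take, in the notation of Section~\ref{nota},
$$
G:=i\int_0^{\tau_0}U(\tau)Y\,d\tau\:,\qquad\text{so that}\qquad AG=Y-U(\tau_0)Y\:.
$$
Since $\p_\xi p\ne0$, the flow moves the base point away from $x_0$ for a small $\tau_0>0$. So the last term is smoothing near $x_0$ once the microsupport of $Y$ is small.

Sum the operators $CG$ over a microlocal partition of unity. We get an operator $G_0$ with values in $\cH$ such that $\chi\dv G_0=\chi+K_0$, where $\chi=1$ near $x_0$ and $K_0$ is smoothing. Choose a cut-off $\chi_1$, equal to $1$ near $x_0$, with support in $\{\chi=1\}$ so small that $\|K_0\chi_1\|_{L^2\to L^2}<1$. Then $f':=(1+K_0\chi_1)^{-1}f$ is smooth, and $T:=\mathrm{Re}\,G_0(\chi_1f')$ solves $\dv T=f$ near $x_0$.

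\medskip
Let now $n=4$, $m=5$ and $\bh_0\ne0$. The hypothesis on $(\xi,y)$ in (P) says that $(\xi\odot y)_0$ is proportional to $\bh_0$. This determines $y$ from $\xi$ up to scale, so $\dim\cH\xi=3$. It also implies that every $T\in\Sym$ with $T\xi=0$ lies in $\cH$. One of these tensors has $Ty\ne0$ unless $y$ is parallel to $\xi$. Including the umbilic case, (P) therefore fails exactly when three principal curvatures coincide. By the Gauss equation, the Weyl tensor vanishes exactly when $(k_i-k_j)(k_k-k_l)=0$ for all distinct $i,j,k,l$, which is the same condition.

\medskip
Finally let $n=4$ and $m\le9$, so that $r\ge4$. At a regular point, (P) holds as soon as $\cH$ contains a quadruple for which $p$ has no real singular zero $\xi\ne0$. Indeed, at a non-singular zero the matrix in (\ref{p}) has rank 3, and $\p_\xi p$ is proportional to $T_ty$. Here $t$ spans the kernel, $y$ spans the cokernel, and $T_t:=\sum t_aT_a$. At a singular zero, one of the following occurs.
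\begin{itemize}
\item The rank is at most 2. This is 4 conditions on the quadruple, while $[\xi]$ has 3 parameters.
\item $T_t\xi=T_ty=0$ and $T_a(\xi,y)=0$ for all $a$, with $\xi,y$ independent. This is $7+3$ conditions, while $([t],[\xi],[y])$ has 9 parameters.
\item The same holds with $y=\xi$. This is $4+3$ conditions, with 6 parameters.
\end{itemize}
So the singular quadruples lie in a semialgebraic set of positive codimension, and (P) holds on an open dense set of 2-jets. For each ball in a countable basis of $\Sigma$, the immersions having such a jet somewhere in the ball form an open dense set. Their intersection is the required residual set.
$\hfill\blacksquare$

\subsection{An obstruction: proof of Theorem~\ref{local}(ii)}

For an open set $O\subset\Sigma$ and integers $s,C\ge1$, let $\mathcal F(O,s,C)$ be the closed set of immersions such that
\be\label{est}
\Big|\int\bW\cdot v\,d\mathrm{vol}_g\Big|\le C\|Dv\|_{-s}\qquad\text{for all }v\in C_c^\infty(O)\:.
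\ee
The inequality extends to $v\in H^{1-s}$ with compact support in $O$. If (\ref{TT}) has a smooth solution near $\overline O$, then by (\ref{weak}), for every $s$, the immersion lies in some $\mathcal F(O,s,C)$. We write $\bW'$ for the linearisation of $\bW d\mathrm{vol}_g$.

\begin{Lm}\label{obs}
Suppose that for every large $t$ there are complex fields $v_\om$, compactly supported in $O$, and $\varphi_\om$, such that as $\om\to\infty$
\be\label{quasi}
\begin{gathered}
\|v_\om\|_{1-s}\lesssim\om^{1-s}\:,\qquad\|Dv_\om\|_{-s}\lesssim\om^{-t}\:,\\
\|\varphi_\om\|_{C^j}\lesssim\om^j\ \text{ for all }j\:,\qquad\Big|\int\bW'\varphi_\om\cdot v_\om\Big|\gtrsim\om^q\:.
\end{gathered}
\ee
Then $\bp$ is not an interior point of $\mathcal F(O,s,C)$, for any $C$.
\end{Lm}
{\bf Proof.} Taking real or imaginary parts, we may assume that the fields are real. Suppose that $\mathcal F(O,s,C)$ contains a $C^j$-neighbourhood of $\bp$. Take $t>\max(j,2s+2q)$ and $\bp_\om:=\bp+\om^{-t}\varphi_\om$. For large $\om$, (\ref{est}) holds for both $\bp$ and $\bp_\om$. Moreover,
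$$
\|(D_{\bp_\om}-D_{\bp})v_\om\|_{-s}\lesssim\|\bp_\om-\bp\|_{C^{s+1}}\|v_\om\|_{1-s}\lesssim\om^{2-t}\:.
$$
Hence $\int\bW\cdot v_\om\,d\mathrm{vol}_g=O(\om^{2-t})$ for both immersions. On the other hand, their densities $\bW d\mathrm{vol}_g$ differ by $\om^{-t}\bW'\varphi_\om$, up to a remainder which is $O(\om^{2s+2q-2t})$ in $C^{s-1}$. Pairing with $v_\om$ gives $\om^{q-t}\lesssim\om^{2-t}$, which contradicts $q\ge3$.
$\hfill\blacksquare$

\medskip
Let $m>N$, and let $\bp$ and $O\ne\emptyset$ be arbitrary. The operator $D$ has more unknowns than equations. By Lemma~\ref{count}, on some ball in $O$ there is a non-zero operator $Q$, of exact order $k$, with $DQ=0$. Its principal symbol is normal-valued, because $(\xi\odot X)_0=0$ forces $X=0$ when $\xi\ne0$ is real. For a suitable covector $\xi$ and cut-off $\chi$,
$$
v_\om:=\om^{-k}Q(\chi e^{i\om x\cdot\xi})=e^{i\om x\cdot\xi}\big(b+O(\om^{-1})\big)\:,
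$$
with $b$ normal and not identically zero. Put $\varphi_\om:=e^{-i\om x\cdot\xi}\,\overline b$. By (E3), the estimates (\ref{quasi}) hold with $s=1$. So every $\mathcal F(O,1,C)$ is nowhere dense. Letting $O$ range over a countable basis completes the proof.
$\hfill\blacksquare$

\subsection{The borderline dimension: proof of Theorem~\ref{global}(ii)}

Immersions into $\R^m$ exist by Whitney's theorem, since $m\ge N\ge2n-1$. By the previous section, only the case $m=N$ remains. Then $r=n$.

Over a coordinate ball of regular points, define $p$ by (\ref{p}) using a frame of $\cH$. Let $a=\mu p$, where the real symbol $\mu$ is homogeneous of degree $1-n$ and is supported over a compact subset of the ball. Let $\Theta_\tau$ be the Hamilton flow of $a$. We say that $\bp$ is {\it trapping} if, for some such choice, there are closed cones $\Omega_\pm\subset T^*\Sigma\setminus0$ and a point $\gamma\notin\Omega_+\cup\Omega_-$ such that
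\begin{itemize}
\item[(a)] $\Theta_{\pm\tau}\Omega_\pm\subset\mathrm{int}\,\Omega_\pm$ for $\tau>0$, and $|\Theta_{\pm\tau_1}\xi|\ge2|\xi|$ on $\Omega_\pm$ for some $\tau_1>0$;
\item[(b)] $p(\gamma)=0$, $\p_\xi a(\gamma)\ne0$, and $\Theta_{\pm\tau}\gamma\in\mathrm{int}\,\Omega_\pm$ for large $\tau$.
\end{itemize}

\begin{Lm}\label{trap}
If $\bp$ is trapping, the hypothesis of Lemma~\ref{obs} holds with $O=\Sigma$ for some $s$.
\end{Lm}

By Lemma~\ref{model}, there is a non-empty open set of trapping immersions. By Lemmata~\ref{obs} and~\ref{trap}, a trapping immersion which satisfies (\ref{TT}) lies on the boundary of some $\mathcal F(\Sigma,s,C)$. These countably many boundaries are nowhere dense, so the theorem follows from Lemma~\ref{trap}.

\medskip\noindent
{\bf Proof of Lemma~\ref{trap}.} {\it Step 1: reduction to a scalar symbol.} For a tangent field $X$, let $\nu(X)$ be the normal field for which $D(X+\nu(X))\in\cH$. By (\ref{split}), this tensor is determined pointwise by $D^\flat X:=(T_b^{ij}\nabla_iX_j)_{b\le n}$. Let $C$ be of order zero, supported in the ball, with symbol $-i\mu$ times the adjugate of $(T_1\xi,\ldots,T_n\xi)^t$. Set
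$$
A:=D^\flat C\:,\qquad\mathcal Rw:=Cw+\nu(Cw)\:.
$$
Then $A$ has scalar principal symbol $a$, and $\|D\mathcal Rw\|_0\lesssim\|Aw\|_0$. The operator $\mathcal R$ has order one, and its principal symbol is normal-valued.

This symbol is non-zero at $\gamma$. Indeed, by (b), $\mu$ and the adjugate are non-zero there. A non-zero $X$ in the image of the adjugate has $0\ne(\xi\odot X)_0\perp\cH$, so the symbol of $\nu$ does not annihilate $X$.

\medskip\noindent{\it Step 2: approximate solutions of $Aw=0$.} Let $X_\pm$ be scalar operators of order zero, with symbols in $[0,1]$, microsupported in $\Omega_\pm$ and equal to $1$ microlocally near $\Theta_{\pm\tau_1}\Omega_\pm$. By Egorov's theorem and (a), for $\sigma\ge0$ the operator
$$
U(\mp\tau_1)\Lambda^{-\sigma}U(\pm\tau_1)X_\pm\Lambda^\sigma
$$
has order zero, with principal symbol bounded by $2^{-\sigma}$. Fix $s\ge2$ with $2^{3-s}\|U(\pm\tau_1)\|_{L^2\to L^2}\le\frac14$. On each $H^{-\sigma}$ with $\sigma\ge s-2$, the operator $U(\pm\tau_1)X_\pm$ is then a compact operator plus one of norm at most $\frac14$.

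Let $t\ge s$ be given, and let $I_\rho$ be the spectral projection onto $\{\Lambda>\rho\}$. For large $\rho$, the operators $B_\pm:=U(\pm\tau_1)X_\pm I_\rho$ have norm at most $\frac12$ on both $H^{2-s}$ and $H^{-t}$.

By (b), there are $\tau_0>\tau_1$ and a closed conic neighbourhood $\Gamma$ of $\gamma$, disjoint from $\Omega_\pm$, with $\Theta_{\pm\tau_0}\Gamma\subset\Theta_{\pm\tau_1}\Omega_\pm$. Let $Y$ be scalar of order zero, microsupported in $\Gamma$, and equal to $1$ near $\gamma$. Define
$$
F_\pm:=(1-B_\pm)^{-1}U(\pm\tau_0)Y\:,\qquad E:=\int_{-\tau_0}^{\tau_0}U(\tau)Y\,d\tau+\sum_\pm\int_0^{\tau_1}U(\pm\tau)F_\pm\,d\tau\:.
$$
These operators are bounded on $H^{2-s}$ and on $H^{-t}$. Write $\equiv$ for equality modulo continuous operators $H^{-t}\to C^\infty$. The identity
$$
F_\pm=U(\pm\tau_0)Y+U(\pm\tau_1)X_\pm I_\rho F_\pm
$$
localises the range of $F_\pm$ microlocally in $\Theta_{\pm\tau_1}\Omega_\pm$. Hence $X_\pm I_\rho F_\pm\equiv F_\pm$, and $YU(\pm\tau)F_\pm\equiv0$ for $\tau\ge0$. The first relation gives $(U(\pm\tau_1)-1)F_\pm\equiv-U(\pm\tau_0)Y$. Since $-iAU=\p_\tau U$, the boundary terms in $AE$ cancel. Thus
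\be\label{AE}
AE\equiv0\:,\qquad YE\equiv\int_{-\tau_0}^{\tau_0}YU(\tau)Y\,d\tau\:.
\ee

\medskip\noindent{\it Step 3: the estimates.} By (b), there is a real function $\psi$ near the base point $x_0$ of $\gamma$, with $a(x,d\psi)=0$ and $(x_0,d\psi(x_0))=\gamma$. Let $\chi\ge0$ be a cut-off near $x_0$, and let $b\in\C^n$ and $c\in\C^m$ be constant vectors. Set
$$
f_\om:=e^{i\om\psi}\chi b\:,\qquad v_\om:=\om^{-1}\mathcal REf_\om\:,\qquad\varphi_\om:=e^{-i\om\psi}\chi c\:.
$$
As $d\psi\ne0$, we have $\|f_\om\|_{-\sigma}\lesssim\om^{-\sigma}$. With (\ref{AE}), this gives the first three estimates in (\ref{quasi}).

For the last one, the symbol expansion gives
$$
\om^{-1}\mathcal R^t\bW'\varphi_\om=\om^qe^{-i\om\psi}\big(\chi c'+O_{L^2}(\om^{-1})\big)\:,
$$
where $c'$ is smooth and independent of $\chi$. By Step 1 and (E3), we may choose $b$ and $c$ with $c'(x_0)\cdot b=1$. For small $|\tau|$, the eikonal equation and Duhamel's formula give
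$$
U(\tau)f_\om=e^{i\om\psi}\chi_\tau b_\tau+O_{L^2}(\om^{-1})\:.
$$
Here $\chi_\tau\ge0$ is $\chi$ transported along $\p_\xi a(x,d\psi)$, and $b_\tau$ solves a linear transport equation, independent of $\chi$, with $b_0=b$. Fix a small $\tau_2>0$ such that $\mathrm{Re}\,(c'\cdot b_\tau)\ge\frac12$ near $x_0$ for $|\tau|\le\tau_2$.

The ray of $\gamma$ is not periodic, since it enters $\Omega_+$ and stays there. We may therefore take $\Gamma$ so small that $\Theta_\tau\Gamma\cap\Gamma=\emptyset$ for $\tau_2\le|\tau|\le\tau_0$. We then take the support of $\chi$ so small that $Y=1$ microlocally near the graph of $d\psi$ over it. Both $(1-Y)f_\om$ and $(1-Y^t)\mathcal R^t\bW'\varphi_\om$ are then $O(\om^{-\infty})$ in every Sobolev norm. By (\ref{AE}),
$$
\om^{-q}\int\bW'\varphi_\om\cdot v_\om\;\longrightarrow\;\int_{-\tau_2}^{\tau_2}\!\int\chi\chi_\tau\,c'\cdot b_\tau\,dx\,d\tau\:.
$$
The limit has positive real part, which proves the last estimate.
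$\hfill\blacksquare$

\appendix
\renewcommand{\theLm}{A.\arabic{Lm}}
\section{Appendix}

\subsection{Notational Conventions}\label{nota}

We write $(d^\star\bL)^j=\nabla_i\bL^{ij}$, $d^\star\bV=\nabla_j\bV^j$ and $(\alpha\odot\beta)_{ij}=\frac12(\alpha_i\beta_j+\alpha_j\beta_i)$. For $\R^m$-valued forms, the product in $\odot$ is the scalar product. The subscript $0$ denotes the trace-free part, $\pi_T=1-\pro$, and a superscript $t$ denotes a transpose. The dot product is extended complex bilinearly.

Sobolev norms are $\|\cdot\|_\sigma=\|\Lambda^\sigma\cdot\|_{L^2}$, where $\Lambda=(1-\Delta)^{1/2}$ for a fixed background metric. We use the following standard facts \cite{Tay}. Let $A$ be a classical first-order pseudodifferential operator on $\C^n$-valued functions on $\Sigma$, with real scalar principal symbol and Hamilton flow $\Theta_\tau$.
\begin{itemize}
\item $U(\tau)=e^{-i\tau A}$ is a strongly continuous group on each $H^\sigma$.
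\item (Egorov) If $Y$ is a scalar pseudodifferential operator, then $U(\tau)YU(-\tau)$ is pseudodifferential, with principal symbol and microsupport transported by $\Theta_\tau$, locally uniformly in $\tau$. In particular, $Y'U(\tau)Y$ is smoothing when the microsupport of $Y'$ misses the transported microsupport of $Y$.
\item An operator of order zero whose principal symbol is bounded by $c>0$ is, on $L^2$, a compact operator plus one of norm at most $2c$.
\end{itemize}

\subsection{Algebraic Lemmata}

\begin{Lm}\label{good}
For $n\ge3$, there are rational trace-free symmetric matrices $T_0,\ldots,T_n$ such that the maximal minors of $(T_0\xi,\ldots,T_n\xi)$ are linearly independent.
\end{Lm}
{\bf Proof.} Let $T_0=\mathrm{diag}(a_j)$ and $T_1=\mathrm{diag}(b_j)$ be rational, trace-free and independent, with all $a_j\ne0$. Let $T_j=2e_1\odot e_j$ for $j\ge2$. Put $\alpha=a_1\xi_1^2-\sum_{j\ge2}a_j\xi_j^2$, and define $\beta$ likewise from the $b_j$. The matrix has rank $n$ over $\R(\xi)$, and its kernel is spanned by
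$$
\big(\xi_1\beta\,,\;-\xi_1\alpha\,,\;\xi_2(b_2\alpha-a_2\beta)\,,\;\ldots\,,\;\xi_n(b_n\alpha-a_n\beta)\big)\:.
$$
These entries are linearly independent, by their parities in the $\xi_j$ and the independence of $\alpha$ and $\beta$. The signed minors are a non-zero multiple of them.
$\hfill\blacksquare$

\begin{Lm}\label{codim}
Let $n\ge3$ and $r\ge n+1$. The real tuples $(T_1,\ldots,T_r)\in\Sym^r$ for which $T_1\xi,\ldots,T_r\xi$ never span $\R^n$ form a set of codimension at least $2n-2>n$.
\end{Lm}
{\bf Proof.} The rank over $\R(\xi)$ is at most $n-1\le r-2$. So for at least two indices $j$, the vector $T_j\xi$ depends over $\R(\xi)$ on its predecessors. For such a $j$, and given $T_1,\ldots,T_{j-1}$, choose a non-zero homogeneous polynomial covector $y(\xi)$ annihilating those predecessors. Then $T_j\perp y(\xi)\odot\xi$ for all $\xi$.

A non-zero quadratic form has at most two linear factors, so $[\xi]\mapsto[y(\xi)\odot\xi]$ is at most two-to-one. These tensors therefore span a space of dimension at least $n$. This imposes at least $n-1$ linear conditions on the trace-free $T_j$. Adding the counts for the two indices gives the result.
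$\hfill\blacksquare$

\begin{Lm}\label{count}
Let $\mathfrak d$ be a first-order linear differential operator with $b$ unknowns and $b'<b$ equations. If its coefficients lie in $\F$, there is a non-zero column $Q$ of scalar operators over $\F$ with $\mathfrak dQ=0$. If they are smooth, the same holds with smooth coefficients on some ball in any given non-empty open set.
\end{Lm}
{\bf Proof.} The equation $Q^t\mathfrak d^t=0$ is a homogeneous linear algebraic system for the coefficients of $Q^t$. In order $k$, it has $b\binom{n+k}n$ unknowns and $b'\binom{n+k+1}n$ equations. So it has a non-zero solution for large $k$. In the smooth case, we work near a point where its rank is maximal.
$\hfill\blacksquare$

\subsection{A Trapping Immersion}

\begin{Lm}\label{model}
There is a non-empty open set of trapping immersions $\Sigma\to\R^N$.
\end{Lm}
{\bf Proof.} Write $n=d+1$ and $x=(x_1,x')$. Let $B=\mathrm{diag}(1,\ldots,1,1-d)$, of size $d$, and let $\rho=x'\cdot B^{-1}x'$. Let $Q_1,\ldots,Q_{N-n-1}$ be a basis of the trace-free symmetric $d\times d$ matrices orthogonal to $B$. Consider the graph
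$$
\big(x\,,\;\delta\,x'\cdot Q_1x'\,,\;\ldots\,,\;\delta\,x'\cdot Q_{N-n-1}x'\,,\;\delta f\big)\:,\qquad f:=\frac{x_1^2}2+\frac{\rho^2}{4d+8}+\frac{(x_1^2-\eps^2)\rho}{2d}\:.
$$
For small $\eps,\delta>0$, it is regular on a fixed ball about the origin.

Write $\xi=\xi_1(1,\eta)$ with $\xi_1>0$, so that the vectors $\p_j-\eta_j\p_1$, $j\ge2$, span $\ker\xi$. Up to smooth non-vanishing factors, $p$ is the determinant of the map $(X,\nu,c)\mapsto\xi\odot X+\nu\cdot\bh+cg$. It is therefore also the determinant of the restrictions to $\ker\xi$ of $g$ and of the Hessians of the graph functions. The Hessian of $f$ restricts to
$$
F_{jk}=f_{jk}-\eta_jf_{1k}-\eta_kf_{1j}+\eta_j\eta_kf_{11}\:.
$$
As $\delta\to0$, the restriction of $g$ tends to $\mathrm{Id}+\eta\eta^t$. The orthogonal complement of this matrix and the $Q_a$ is spanned by $B_\eta:=B-\frac{\eta\cdot B\eta}{d+|\eta|^2}\mathrm{Id}$. So we may choose $\mu$ such that, near $x=0$ and $\eta=0$, the symbol $a$ converges smoothly as $\delta\to0$ to $\xi_1\mathfrak h$, where
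$$
\mathfrak h=\langle B_\eta,F\rangle=x_1^2-\eps^2+\rho+\eta\cdot B\eta-\tfrac4d\,x_1\,x'\cdot\eta+(\eta\cdot B\eta)\,e\:.
$$
Here $e$ is smooth and vanishes to second order at $(\eps,x,\eta)=0$. We have used $B^{jk}\p_{jk}\rho=2d$ and $B^{jk}\p_{jk}\rho^2=(4d+8)\rho$.

Hamilton's equations for $\xi_1\mathfrak h$ are
$$
\dot x_1=\mathfrak h-\eta\cdot\mathfrak h_\eta\:,\quad\dot x'=\mathfrak h_\eta\:,\quad\dot\eta=-\mathfrak h_{x'}+\eta\,\mathfrak h_{x_1}\:,\quad\dot\xi_1=-\xi_1\mathfrak h_{x_1}\:.
$$
Put $y=B\eta$ and $z=(x',y)$. In the region $|x_1|+|z|=O(\eps)$, we have $\dot x_1=O(\eps^2)$ and
$$
\dot x'=2y-\tfrac4dx_1x'+O(\eps^2|z|)\:,\qquad\dot y=-2x'+\big(2+\tfrac4d\big)x_1y+O(\eps^2|z|)\:.
$$
Define $\theta:=x_1+\frac12x'\cdot\eta$ and $\mathcal N:=|z|^2-(1+\frac4d)x_1\,x'\cdot y$. Substitution gives
\be\label{dyn}
\dot\theta=\theta^2-\eps^2+O(\eps^3)\:,\qquad\dot{\mathcal N}=\big(2\theta+O(\eps^2)\big)\mathcal N\:,\qquad\dot\xi_1=\big(-2\theta+O(\eps^2)\big)\xi_1\:.
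\ee

Fix $\eps$ small, and let $\Omega_\pm:=\{\eps/2\le\mp\theta\le2\eps\,,\;\mathcal N\le2\eps^2\}$ within this region. By (\ref{dyn}), the forward flow points strictly into $\Omega_+$ on each boundary face, and $\xi_1$ grows exponentially there. The same is true of the backward flow on $\Omega_-$. This is (a).

Next, $\mathfrak h$ has a zero $\gamma$ with $x=0$ and $\eta=(\eps+O(\eps^3),0,\ldots,0)$. At this point $\mathfrak h_\eta\ne0$, $\theta=0$ and $\mathcal N=\eps^2+O(\eps^4)$. By (\ref{dyn}), $\mp\theta$ reaches $3\eps/5$ within a time $\pm\tau=O(1/\eps)$. Meanwhile $\mathcal N\le(1+O(\eps))\eps^2$. This is (b).

These properties follow from strict inequalities on compact sets, and the zero $\gamma$ is non-degenerate. They therefore persist under $C^2$-small changes of the symbol. So they hold for the graph when $\delta$ is small, and for all immersions sufficiently close to it. Finally, take any immersion of $\Sigma$ into $\R^N$, flatten it near a point, and insert there a rescaled copy of the graph, cut off away from the origin.
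$\hfill\blacksquare$

\end{document}
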